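# Petals and stable sets at repelling boundary points of the unit ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elin, Shoikhet and Zalcman characterized the semigroups of the disc that have a backward flow invariant domain in terms of boundary null points of the generator. We solve their problem in the unit ball of ℂⁿ, under the same dynamical hypothesis and with no boundary regularity. Their condition is no longer sufficient: the exact additional condition is the convergence of one explicit radial integral, which vanishes when n = 1. More generally, for every holomorphic self-map of the ball, we compute the dimension of the stable set at a repelling boundary point from the 1-jet of the map along the radius.

## 1. Introduction

Let $\mathbb B\subset\mathbb C^n$ be the unit ball and $\rho$ its Kobayashi distance. Let $(F_t)_{t\ge0}$ be a continuous semigroup of holomorphic self-maps of $\mathbb B$ with generator $G$, so that $\partial_tF_t=G\circ F_t$. (The sign is opposite to that in [ESZ].)

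A *flow invariant domain* (FID) is a nonempty domain $\Omega\subset\mathbb B$ with $F_t(\Omega)=\Omega$ for all $t\ge0$. The $F_t$ are injective, so they extend to a group of automorphisms of $\Omega$. A *petal* is a maximal FID. Each FID lies in a unique petal, and distinct petals are disjoint.

A point $\eta\in\partial\mathbb B$ is *repelling* for a holomorphic self-map $F$ if $F(r\eta)\to\eta$ as $r\to1$ and the dilation
$$\lambda=\liminf_{z\to\eta}\frac{1-|F(z)|}{1-|z|}$$
lies in $(1,\infty)$. A *backward orbit* is a sequence with $F(z_{j+1})=z_j$. It has *bounded step* if $\sup_j\rho(z_j,z_{j+1})<\infty$. The *stable set* $\mathcal S(\eta)$ consists of the starting points of backward orbits with bounded step converging to $\eta$. We write $k(\eta)$ for its complex dimension, that is, half its Hausdorff dimension. For a semigroup these notions refer to $F_1$.

### Previous results

**The disc.** Suppose that the semigroup is hyperbolic or converges to an interior point. The main theorem of [ESZ] says that three conditions are equivalent:

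- $G$ has a boundary null point with finite positive angular derivative;
- a FID exists;
- a certain differential equation has a locally univalent solution.

The correspondence between repelling points and petals is now known for semigroups of every type [CD, BCDG]. Conformality of petals and pre-models is characterized in [GKR, GKMR]. The discrete theory is due to Poggi-Corradini [PC].

**The ball.** Ostapyuk [O] constructed one-dimensional pre-models at isolated repelling points. For maps with a prescribed expansion and diagonal tangential part, she constructed intertwining maps in more variables. She posed the problem of the dimension of the stable set [O, §6.2.1].

Arosio [A1, A2] and Arosio–Guerini [AG] proved that $\mathcal S(\eta)$ is always the image of a canonical pre-model, whose base is a ball of dimension $k(\eta)\in\{1,\dots,n\}$. See [AAG, AFGK] for more general spaces. These works obtain $k(\eta)$ by a normal families argument along a backward orbit. To my knowledge, no formula for it in terms of the map was known, nor a criterion on $G$ for the existence of a FID when $n\ge2$.

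### New results

Given $\eta\in\partial\mathbb B$, write $x=x_1\eta+x^\perp$ with $x_1=\langle x,\eta\rangle$. For a linear map $L$, let $L^\perp$ be its compression to $\eta^\perp$. Put
$$g(r)=\langle G(r\eta),\eta\rangle,\qquad P(r)=dG(r\eta)^\perp ,$$
and consider the conditions
$$G(r\eta)\to0,\qquad \frac{g(r)}{r-1}\to\beta\in(0,\infty)\qquad(r\to1),\tag{1.1}$$
$$\int_0^1\operatorname{Re}\left[\frac{n-1}2\,\frac{g(r)}{r-1}-\operatorname{tr}P(r)\right]\frac{dr}{1-r}<+\infty.\tag{1.2}$$
We shall see that under (1.1) the integrand is bounded below. For $\alpha>0$ and a Hermitian operator $\Theta$ on $\eta^\perp$, the field
$$K_{\alpha,\Theta}(x)=-\tfrac\alpha2(\eta-x_1x)+i\Theta x^\perp$$
generates a group of hyperbolic automorphisms of $\mathbb B$.

**Theorem 1.** *Let $(F_t)$ be a semigroup on $\mathbb B$.*

*(a) A point $\eta$ is repelling, with $\mathcal S(\eta)$ meeting a FID, if and only if (1.1) and (1.2) hold. In that case $\mathcal S(\eta)$ is a petal, and $P(r)\to\frac\beta2I+i\Theta$ with $\Theta$ Hermitian. Moreover, there is a biholomorphism $\varphi:\mathbb B\to\mathcal S(\eta)$ with $d\varphi\cdot K_{\beta,\Theta}=G\circ\varphi$.*

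*(b) Suppose that the semigroup is hyperbolic or converges to an interior point. Then $\eta\mapsto\mathcal S(\eta)$ is a bijection from the points satisfying (1.1) and (1.2) onto the petals, and the following are equivalent:*

1. *some $\eta\in\partial\mathbb B$ satisfies (1.1) and (1.2);*
2. *a FID exists;*
3. *some equation $d\varphi\cdot K_{\alpha,\Theta}=G\circ\varphi$ has a locally biholomorphic solution $\varphi:\mathbb B\to\mathbb B$.*

For $n=1$, condition (1.2) is empty and we recover the equivalence of [ESZ].

The next theorem determines $k(\eta)$ in all cases. The map need not be injective or belong to a semigroup. Put
$$f(\zeta)=\langle F(\zeta\eta),\eta\rangle,\qquad A(r)=dF(r\eta)^\perp .$$
Call a sequence $r_j\to1$ in $(0,1)$ *admissible* if $\sum_j|f(r_j)-r_{j-1}|/(1-r_{j-1})<\infty$.

**Theorem 2.** *Let $\eta$ be a repelling point of a holomorphic self-map $F$ of $\mathbb B$. There are admissible sequences with $\operatorname{Re}f(r_j)=r_{j-1}$. For every admissible sequence,*
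$$k(\eta)=1+\dim\Big\{(V_j)\subset\eta^\perp:\ V_{j-1}=A(r_j)V_j,\ \ |V_j|=O\big(\sqrt{1-r_j}\big)\Big\}.$$

**Theorem 3.** *If a generator satisfies (1.1) and $P$ is bounded on $[0,1)$, then $k(\eta)-1$ is the dimension of the space of solutions, near $r=1$, of*
$$g(r)\,\frac{dV}{dr}=P(r)V,\qquad |V(r)|=O\big(\sqrt{1-r}\big).$$

We also find the exact Hölder threshold above which counting eigenvalues gives the right answer.

**Corollary 4.** *(a) In Theorem 2, suppose that $A(r)\to A_0$. Let $m$ be the number of eigenvalues of $A_0$ of modulus $\sqrt\lambda$, with multiplicity. Then $k(\eta)\le1+m$. If $F$ is Hölder continuous near $\eta$ with exponent $\theta>1/2$, then $A_0$ exists and $k(\eta)=1+m$.*

*(b) If $G$ satisfies (1.1) and is Hölder continuous near $\eta$ with exponent $\theta>1/2$, then $P_0=\lim P(r)$ exists. The set $\mathcal S(\eta)$ is a petal if and only if $\operatorname{Re}\operatorname{tr}P_0=(n-1)\beta/2$.*

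*(c) For $n\ge2$, the equality in (a) and the criterion in (b) fail for $\theta=1/2$.*

Petals whose backward orbits tend to a non-repelling point, such as the Denjoy–Wolff point of a parabolic semigroup, are not treated here.

### Quoted facts

Besides standard function theory in the ball [R], we use the following.

- **(F1)** [AG] At a repelling point $\eta$ there is a backward orbit with bounded step converging to $\eta$. Any two such orbits $(z_j),(w_j)$ satisfy $\sup_j\rho(z_j,w_j)<\infty$.
- **(F2)** [O] Suppose that $F$ is hyperbolic, or that $F(0)=0$ and $\|dF(0)\|<1$. Then every nonconstant backward orbit with bounded step converges to a repelling point.
- **(F3)** [ERS] If $G(r\eta)\to0$ and $g(r)/(r-1)\to\beta\in\mathbb R$, then $\eta$ is a boundary fixed point of $F_1$ with dilation $e^\beta$.
- **(F4)** [AERS] The generators are exactly the holomorphic fields $a-\langle x,a\rangle x+Y(x)$ with $Y(0)=0$ and $\operatorname{Re}\langle Y(x),x\rangle\le0$.

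The difficulty in Theorem 2 is that the radius is not invariant. The resulting errors are a priori only square summable, and after rescaling there is no spectral gap to absorb them. We show that they become summable when paired with approximate solutions of the linear problem.

The use of square summable defects follows the idea of Kato's smooth perturbations [K]. The retraction in §3.5 comes from [FS, A1, A2]. One-variable integral conditions on hyperbolic distortion appear in [GKR, GKMR].

## 2. Three lemmas

Throughout, $r=\tanh s$ and a prime denotes $d/ds$. The field $H(x)=\eta-x_1x$ generates the automorphisms
$$\gamma_s(x)=\frac{(x_1+r)\eta+\sqrt{1-r^2}\,x^\perp}{1+rx_1}.$$

A *weight* is a positive integrable function $\varepsilon$ on a half-line $[s_*,\infty)$ whose logarithm is Lipschitz. A weight tends to $0$, has comparable values at points a bounded distance apart, and is summable along any increasing sequence whose gaps are bounded below by a positive constant.

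**Lemma 5.** *Let $Y(x)=Lx+Q(x)$ be holomorphic on $\mathbb B$, where $Q(x)=B(x,x)+O(|x|^3)$ and $B$ is symmetric bilinear. Consider either of two cases.*

*(a) $\operatorname{Re}\langle Y(x),x\rangle\le0$. Put $q(x)^2=q^*(x)^2=-\operatorname{Re}\langle Lx,x\rangle$.*

*(b) $Y(\mathbb B)\subset\mathbb B$. Put $q(x)^2=|x|^2-|Lx|^2$ and $q^*(x)^2=|x|^2-|L^*x|^2$.*

*Then, with an absolute constant $C$,*
$$|\langle Q(x),u\rangle|\le Cq(x)\big(q(x)|u|+|x|q^*(u)\big)\qquad(|x|\le\tfrac14),\tag{2.1}$$
$$|\langle B(x,y),u\rangle|\le C\big(q(x)q(y)|u|+q(x)|y|q^*(u)+|x|q(y)q^*(u)\big).\tag{2.2}$$
*In case (a), $|Q(x)|\le8(1-|x|)^{-2}\max_{|u|=1}q(u)^2$ on $\mathbb B$. In case (b),*
$$|Y(x)|^2\le|x|^2-\tfrac35q(x)^2\qquad(|x|\le\tfrac14).\tag{2.3}$$

*Proof.* (a) Replacing $Y$ by $Y-t\,\mathrm{id}$ and letting $t\downarrow0$, we may assume that $q$ is a norm. The function $-\langle Y(\zeta y),y\rangle/\zeta$ has nonnegative real part for $|\zeta|<1/|y|$. Carathéodory's inequality gives
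$$|\langle Q(y),y\rangle|\le\frac{2|y|}{1-|y|}\,q(y)^2 .$$
If $|x|+|u|<1$, then $\langle Q(x),u\rangle$ is the mean of $\zeta\langle Q(x+\zeta u),x+\zeta u\rangle$ over $|\zeta|=1$. Taking $|u|=(1-|x|)/2$ gives the bound for $|Q(x)|$.

For $|u|\le|x|\le1/4$, the same mean gives $|\langle Q(x),u\rangle|\le8|x|(q(x)^2+q(u)^2)$. For general $u$, apply this to $tu$ with $t=\min\{|x|/|u|,\,q(x)/q(u)\}$. This yields (2.1).

By scaling, (2.1) holds for $B(x,x)$ and all $x$. For unit vectors with $q(x)\le q(y)$, take $t=q(x)/q(y)$ in
$$4tB(x,y)=B(x+ty,x+ty)-B(x-ty,x-ty).$$
This yields (2.2).

(b) Write $L=U|L|$ with $U$ unitary. By the Schwarz lemma, (a) applies to $U^*Y-\mathrm{id}$. Since $I-|L|\le I-|L|^2$, we obtain (2.1) and (2.2). For (2.3), the harmonic function
$$\zeta\mapsto|x|^2+|Y(x)|^2-2\operatorname{Re}\langle Y(\zeta x)/\zeta,Y(x)\rangle$$
is nonnegative for $|\zeta|<4$. It equals $|x|^2-|Y(x)|^2$ at $1$ and is at least $q(x)^2$ at $0$. Apply Harnack's inequality. ∎

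For a sequence of matrices or maps, write $L_{j,l}=L_{j+1}\cdots L_l$. For matrices, let $\mathfrak d(L)$ be the dimension of the space of bounded solutions of $v_{j-1}=L_jv_j$. It depends only on the tail of the sequence.

**Lemma 6.** *Suppose that $\prod_j\max\{1,\|L_j\|\}<\infty$. The largest $\mathfrak d(L)$ singular values of $L_{j,l}$ tend to $1$ as $j\to\infty$, uniformly in $l>j$. The others tend to $0$ as $l\to\infty$, for each $j$.*

*Consequently, two such sequences have the same $\mathfrak d$ if $\sup_l\|L_{j,l}-\tilde L_{j,l}\|\to0$, and in particular if $\sum_j\|L_j-\tilde L_j\|<\infty$.*

*Proof.* We have $\sup_l\|L_{j,l}\|\le1+o(1)$. Hence $|v_j|$ converges for each bounded solution, and the limit is a norm on the space of bounded solutions. The convergence is uniform on the unit sphere of any finite-dimensional subspace, so $v\mapsto v_j$ is eventually injective on that subspace. The space is therefore finite-dimensional. The identity $L_{j,l}v_l=v_j$ now proves the first assertion.

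Every sequence $l\to\infty$ has a subsequence along which $L_{j,l}\to L_{j,\infty}$ for all $j$. Each $(L_{j,\infty}x)_j$ is a bounded solution, so $\operatorname{rank}L_{j,\infty}\le\mathfrak d(L)$. This proves the second assertion. ∎

The next lemma produces the summability mentioned in the introduction. Here $\|\cdot\|_2$ is the $\ell^2$ norm in the index $i$.

**Lemma 7.** *For $0\le i\le m$, let $T_i$ be linear contractions of $\mathbb C^n$, $\nu_i$ seminorms and $h_i$ vectors. Suppose that, for numbers $\Lambda\ge1$, $\delta_i\ge0$ and $0\le\vartheta_i\le\vartheta<1$,*
$$\nu_i(x)\le\Lambda|x|,\qquad \nu_i\le\Lambda\nu_{i+1},\qquad|(T_{i+1}-T_i)x|\le\Lambda\nu_i(x),$$
$$|h_i|\le\delta_i,\qquad|\langle h_{i+1}-\vartheta_ih_i,x\rangle|\le\delta_i\nu_i(x).$$
*For vectors $v_0,\dots,v_m$ put $E=\max|v_i|+\|\nu_i(v_i)\|_2+\|v_{i+1}-T_iv_i\|_2$. Then*
$$\sum_i|\langle h_i,v_i\rangle|\le C(n,\Lambda,\vartheta)\,\|\delta\|_2\,E.$$

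*Proof.* For $\ell\ge0$ put
$$v_i^\ell=T_i^\ell v_i,\quad w_i^\ell=v_{i+1}^\ell-v_i^{\ell+1},\quad X_\ell=\|\nu_i(v_i^\ell)\|_2,\quad Y_\ell=\|w_i^\ell\|_2 .$$
From $v_i^{\ell+1}=v_{i+1}^\ell-w_i^\ell$ and $w_i^{\ell+1}=T_{i+1}w_i^\ell+(T_{i+1}-T_i)v_i^{\ell+1}$ we get
$$X_{\ell+1}\le\Lambda(X_\ell+Y_\ell+E),\qquad Y_{\ell+1}\le Y_\ell+\Lambda X_{\ell+1}.$$
Thus $X_\ell\le CE$ for $\ell<n$.

The spectrum of $T_i$ lies in the closed unit disc. By Newton's interpolation formula, the remainder of $z^\ell$ modulo the characteristic polynomial of $T_i$ has coefficients bounded by $C(1+\ell)^{n-1}$. The Cayley–Hamilton theorem gives $X_\ell\le C(1+\ell)^{n-1}E$ for all $\ell$. Hence $Y_\ell\le C(1+\ell)^nE$.

Let $\Sigma_\ell=\sum_i|\langle h_i,v_i^\ell\rangle|$. The identity
$$\langle h_{i+1},v^\ell_{i+1}\rangle=\vartheta_i\langle h_i,v_i^{\ell+1}\rangle+\langle h_{i+1}-\vartheta_ih_i,v_i^{\ell+1}\rangle+\langle h_{i+1},w_i^\ell\rangle,$$
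together with $|\langle h_0,v_0^\ell\rangle|\le\delta_0E$, gives
$$\Sigma_\ell\le\vartheta\Sigma_{\ell+1}+C(1+\ell)^n\|\delta\|_2E .$$
Since $\Sigma_\ell$ is bounded in $\ell$, iteration proves the lemma. ∎

## 3. Proof of Theorem 2

Constants may depend on $F$ and on the admissible sequence. The variables $s$ and $j$ are taken large.

### 3.1. The normal direction

By the Julia–Wolff–Carathéodory theorem, $f$ has angular derivative $\lambda$ at $1$. With $z=(1+\zeta)/(1-\zeta)$, the Herglotz formula reads
$$\frac{1+f(\zeta)}{1-f(\zeta)}=\frac z\lambda+ic_0+\int_{\mathbb R}\frac{1+itz}{z+it}\,d\mu(t),$$
where $c_0$ is real and $\mu$ is a finite positive measure. At $\zeta=r$ we have $z=e^{2s}$, so
$$w(s):=\frac{1-r}{1-f(r)}=\frac1\lambda+\int\frac{it}{e^{2s}+it}\,d\mu(t)+O(e^{-2s}).$$
The derivative of the remainder is also $O(e^{-2s})$. Thus $w\to1/\lambda$ and $|\operatorname{Im}w|+|w'|\le C\varepsilon$, where
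$$\varepsilon(s)=e^{-s}+\int\frac{|t|e^{2s}}{e^{4s}+t^2}\,d\mu(t).$$
By Fubini's theorem $\varepsilon$ is integrable, and $|\varepsilon'|\le2\varepsilon$. So $\varepsilon$ is a weight.

Put $R=\operatorname{Re}f(r)=\tanh\sigma(s)$. From $1-f=(1-r)/w$ we obtain
$$\frac{\operatorname{Im}f(r)}{1-r}=O(\varepsilon),\qquad\frac{1-r^2}{1-R^2}\,\frac{df}{dr}=1+O(\varepsilon),\qquad\sigma'=1+O(\varepsilon).\tag{3.1}$$
Also $s-\sigma(s)\to\frac12\log\lambda>0$. Hence there are sequences $s_j\to\infty$ with $\sigma(s_j)=s_{j-1}$. By (3.1), $r_j=\tanh s_j$ is then admissible.

Now fix any admissible sequence $r_j=\tanh s_j$. Then $\sum|\sigma(s_j)-s_{j-1}|<\infty$ and $s_j-s_{j-1}\to\frac12\log\lambda$. Adding $\sum_j|\sigma(s_j)-s_{j-1}|e^{-|s-s_j|}$ to $\varepsilon$, we may assume that $|\sigma(s_j)-s_{j-1}|\le\varepsilon(s_j)$.

### 3.2. Rescaling

Let $\Phi^s=\gamma_{-\sigma(s)}F\gamma_s$, $a=\Phi^s(0)$ and $J=d\Phi^s(0)$. Put
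$$b=a^\perp,\qquad p=(J\eta)^\perp,\qquad c=(J^*\eta)^\perp,\qquad T=1\oplus J^\perp .$$
By (3.1), $a_1=O(\varepsilon)$ and $\langle J\eta,\eta\rangle=1+O(\varepsilon)$. Parseval's inequality gives $|a|^2+\|J\|^2\le1$. Hence $T$ is a contraction, and
$$|b|+|p|+|c|=O(\sqrt\varepsilon),\qquad Jx=Tx+x_1p+\langle x,c\rangle\eta+O(\varepsilon|x|).\tag{3.2}$$
Differentiating $(F\gamma_s)^\perp=\sqrt{1-R^2}\,(\Phi^s)^\perp/(1+R\Phi^s_1)$ in directions orthogonal to $\eta$ gives
$$J^\perp=\sqrt{\frac{1-r^2}{1-R^2}}\;A(r)+O(\varepsilon).\tag{3.3}$$

Let $\varphi_a$ be the standard involution exchanging $0$ and $a$. Uniformly on $\mathbb B$,
$$\varphi_a(-y)=a+y-\langle y,a\rangle y+O(|a|^2).$$
Therefore, uniformly on $\mathbb B$,
$$\Phi^s=b+Y-\langle Y,b\rangle Y+O(\varepsilon),\tag{3.4}$$
where $Y=-\varphi_a\circ\Phi^s$ is a self-map fixing $0$. We use the notation $L,Q,B,q,q^*$ of Lemma 5(b) for $Y$. By Cauchy's estimates, $L=J+O(\varepsilon)$.

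Define norms, depending on $s$, by
$$N(x)^2=|x|^2-|Tx|^2+\varepsilon|x|^2,\qquad N^*(x)^2=|x|^2-|T^*x|^2+\varepsilon|x|^2 .$$
The norms $N$ and $(q^2+\varepsilon|\cdot|^2)^{1/2}$ are uniformly comparable. Indeed, both dominate $\sqrt\varepsilon|\cdot|$, both are $O(\sqrt\varepsilon)$ at $\eta$, and on $\eta^\perp$ their squares differ by $O(\varepsilon|x|^2)$. The same holds for $N^*$ and $q^*$. So (2.1) and (2.2) hold with $N,N^*$ in place of $q,q^*$. Since $T$ is a contraction,
$$N^*(Tx)\le N(x),\qquad|(I-T^*T)x|\le N(x),\tag{3.5}$$
and likewise with $(T,N)$ and $(T^*,N^*)$ exchanged.

We next differentiate in $s$. We have $\partial_s\Phi^s=d\Phi^s\cdot H-\sigma'H\circ\Phi^s$. Its constant and linear terms at $0$ are
$$a'=J\eta-\sigma'(\eta-a_1a),\qquad J'x=d^2\Phi^s(0)(\eta,x)+\sigma'\big((Jx)_1a+a_1Jx\big).$$
By (3.4),
$$d^2\Phi^s(0)(\eta,x)=2B(\eta,x)-\langle L\eta,b\rangle Lx-\langle Lx,b\rangle L\eta+O(\varepsilon|x|).$$
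Projecting to $\eta^\perp$ and using (3.2), we find
$$b'=p+O(\varepsilon),\qquad(J'x)^\perp=x_1b+2B(\eta,x)^\perp+O(\varepsilon|x|).$$
Since $N(\eta)=\sqrt\varepsilon$, (2.2) now gives, for $h^\pm=b\pm p$,
$$|\langle T'x,u\rangle|\le CN(x)N^*(u),\qquad|\langle(h^\pm)'\mp h^\pm,u\rangle|\le C\sqrt\varepsilon\,N^*(u).\tag{3.6}$$
Taking $u=Tx$ and using (3.5), we get $|\partial_sN(x)^2|\le CN(x)^2$. The same holds for $N^*$. Thus each of $N,N^*$ changes by at most a bounded factor on $s$-intervals of bounded length.

### 3.3. Summability

A subscript $i$ on $T,N,N^*,b,p,h^\pm,\varepsilon$ means evaluation at $s_i$. Put $\tau_j^2=\sum_{i\ge j}\varepsilon_i$, so that $\tau_j\to0$. For vectors $v_j,\dots,v_l$ let
$$E(v)=\max_{j\le i\le l}|v_i|+\|N_i(v_i)\|_2+\|v_{i-1}-T_iv_i\|_2,$$
with the $\ell^2$ norms taken over $j<i\le l$. We claim that
$$\sum_{j<i\le l}\big(|\langle b_i,v_{i-1}\rangle|+|\langle p_i,v_{i-1}\rangle|\big)\le C\tau_jE(v).\tag{3.7}$$

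Let $\nu_i=N_i+N_i^*$. Consecutive $\nu_i$ are comparable, and integration of (3.6) gives
$$|(T_i-T_{i-1})x|+|(T_i-T_{i-1})^*x|\le C\nu_i(x),$$
$$|\langle h_i^\pm-e^{\pm(s_i-s_{i-1})}h^\pm_{i-1},x\rangle|\le C\sqrt{\varepsilon_i}\,\nu_i(x).\tag{3.8}$$
By (3.5), $N^*_{i-1}(v_{i-1})\le C(N_i(v_i)+|v_{i-1}-T_iv_i|)$. Hence $\|\nu_i(v_i)\|_2\le CE(v)$. Also
$$v_i-T_{i-1}^*v_{i-1}=(I-T_i^*T_i)v_i+T_i^*(T_iv_i-v_{i-1})+(T_i-T_{i-1})^*v_{i-1}$$
has $\ell^2$ norm at most $CE(v)$.

Apply Lemma 7 to $(h_i^-,T_i^*)$ with $i$ increasing, and to $(h_i^+,T_i)$ with $i$ decreasing. In both cases $\delta_i=C\sqrt{\varepsilon_i}$, and the factors $e^{-(s_i-s_{i-1})}$ tend to $\lambda^{-1/2}<1$. We obtain $\sum_i|\langle h_i^\pm,v_i\rangle|\le C\tau_jE(v)$. One more use of (3.8), with the Cauchy–Schwarz inequality, shifts the index and proves (3.7).

### 3.4. Comparison with the linear system

Put $\Phi_i=\gamma_{-s_{i-1}}F\gamma_{s_i}$. Then $\Phi_i=\Phi^{s_i}+O(\varepsilon_i)$ uniformly on $\mathbb B$. We show that there is $\varrho>0$ such that, for all large $j$ and all $l>j$,
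$$|\Phi_{j,l}(x)-T_{j,l}x|\le C(|x|^2+\tau_j)\qquad(|x|\le\varrho).\tag{3.9}$$

*One step.* Let $|x|\le1/4$ and $y=\Phi_i(x)$, and omit the index $i$. By (3.4) and (3.2),
$$y=Y(x)+b-\langle y,b\rangle y+O(\varepsilon),$$
$$y-Tx=b+x_1p+\langle x,c\rangle\eta-\langle y,b\rangle y+Q(x)+O(\varepsilon).$$
Hence (2.1) and (2.3) give
$$|y-Tx|\le C(N(x)+\sqrt\varepsilon),\tag{3.10}$$
$$|y|^2\le|x|^2-C^{-1}N(x)^2+C(\varepsilon+|\langle y,b\rangle|).\tag{3.11}$$
To control $c$, note that
$$\langle Lx^\perp,L\eta\rangle=-\langle(I-L^*L)x^\perp,\eta\rangle=O(\sqrt\varepsilon\,N(x)).$$
The left side equals $\langle x,c\rangle+\langle Tx,p\rangle+O(\varepsilon)$. With (3.10), this gives $\langle x,c\rangle=-\langle y,p\rangle+O(\varepsilon+N(x)^2)$. Therefore, for $|u|\le1$,
$$\begin{aligned}|\langle y-Tx,u\rangle|\le{}&|\langle b,u\rangle|+|\langle p,u\rangle|+|\langle b,y\rangle|+|\langle p,y\rangle|\\&+C\big(\varepsilon+N(x)^2+|x|N(x)N^*(u)\big).\end{aligned}\tag{3.12}$$

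*Orbits stay small.* Let $x_l=x$ and $x_{i-1}=\Phi_i(x_i)$. Stop at $i=j$, or earlier at the first point of norm greater than $1/4$. Let $E$ be the quantity of §3.3 for the resulting sequence. Summing (3.11) and using (3.7) and (3.10), we get
$$E^2\le C(|x|^2+\tau_j^2+\tau_jE),\qquad\text{so}\qquad E\le C(|x|+\tau_j).$$
If $\varrho$ is small and $j$ is large, then $E<1/4$, and the sequence does not stop early.

*Duality.* Let $|u_j|=1$ and $u_i=T_i^*u_{i-1}$. Telescoping gives $\sum_iN_i^*(u_{i-1})^2\le1+\tau_j^2$. By (3.5), both $N_i(u_i)$ and $|u_{i-1}-T_iu_i|$ are at most $N_i^*(u_{i-1})$. Thus $E(u)\le C$. Now
$$\langle x_j-T_{j,l}x,u_j\rangle=\sum_{j<i\le l}\langle x_{i-1}-T_ix_i,u_{i-1}\rangle .$$
By (3.12), (3.7) and the Cauchy–Schwarz inequality, this is $O(\tau_j+E^2)$. This proves (3.9).

Cauchy's estimate on the ball of radius $\sqrt{\tau_j}$ now yields
$$|\Phi_{j,l}(0)|\le C\tau_j,\qquad\|d\Phi_{j,l}(0)-T_{j,l}\|\le C\sqrt{\tau_j}.\tag{3.13}$$

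### 3.5. The dimension

Choose a subsequence of indices $l$ along which $\Phi_{j,l}\to\alpha_j$ for every large $j$. Refine it so that $\alpha_l\to\alpha$. By (3.13), these limits are self-maps of $\mathbb B$, with $\alpha_j(0)\to0$ and $\alpha(0)=0$.

From $\alpha_j=\Phi_{j,l}\circ\alpha_l$ we get $\alpha_j=\alpha_j\circ\alpha$, and then $\alpha=\alpha\circ\alpha$. So $Z=\alpha(\mathbb B)$ is a holomorphic retract. It is a connected complex manifold of dimension $\operatorname{rank}d\alpha(0)$. By (3.13) and Lemma 6, this rank is $\mathfrak d(T)$.

For $x\in\mathbb B$, the sequence $(\gamma_{s_i}\alpha_i(x))_{i\ge j}$ is a backward orbit at bounded distance from $(r_i\eta)$. It therefore has bounded step and converges to $\eta$. By (F1), every backward orbit $(z_i)_{i\ge0}$ with bounded step converging to $\eta$ satisfies
$$\sup_i\rho(z_i,r_i\eta)<\infty.\tag{3.14}$$
For such an orbit, the points $x_l=\gamma_{-s_l}(z_{l-j})$ stay in a compact subset of $\mathbb B$, and $z_0=\gamma_{s_j}\Phi_{j,l}(x_l)$. Passing to the limit, we conclude that
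$$\mathcal S(\eta)=\gamma_{s_j}\alpha_j(\mathbb B)=\gamma_{s_j}\alpha_j(Z).$$

Along the subsequence, $\alpha_j|_Z\to\mathrm{id}_Z$, so $\alpha_j|_Z$ is eventually an immersion at $0$. Hence $k(\eta)=\dim Z=\mathfrak d(T)$.

Finally, by (3.3) and Lemma 6, $\mathfrak d(T)=1+\mathfrak d(\hat A)$, where
$$\hat A_j=\sqrt{\frac{1-r_j^2}{1-r_{j-1}^2}}\;A(r_j).$$
The substitution $V_j=\sqrt{1-r_j^2}\,v_j$ completes the proof. ∎

## 4. Proof of Theorem 1

### 4.1. A generator along a radius

By (F4), the pulled-back generator $G_s=(d\gamma_s)^{-1}G\circ\gamma_s$ has the form
$$G_s(x)=a-\langle x,a\rangle x+Mx+Q(x),$$
and Lemma 5(a) applies to $Mx+Q(x)$. From now on $q$ and $B$ refer to this field, and
$$b=a^\perp,\quad p=(M\eta)^\perp,\quad c=(M^*\eta)^\perp,\quad\delta=q(\eta)^2,\quad\Delta=-\operatorname{Re}\operatorname{tr}M .$$
Note that $q(x)^2\le\Delta|x|^2$. Direct computation gives
$$a_1=\frac{g(r)}{1-r^2},\qquad b=\frac{G(r\eta)^\perp}{\sqrt{1-r^2}},\qquad M^\perp=P(r)+ra_1I.\tag{4.1}$$
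The constant and linear terms of $\partial_sG_s=dG_s\cdot H-dH\cdot G_s$ are
$$a'=M\eta,\qquad M'x=2i(\operatorname{Im}a_1)x+x_1a-\langle x,a\rangle\eta+2B(\eta,x).\tag{4.2}$$

The first three terms of $M'$ form a skew-Hermitian operator. By (2.2),
$$|B(\eta,\eta)_1|\le C\delta,\qquad|B(\eta,\eta)|\le C\sqrt{\delta\Delta},\qquad\|B\|\le C\Delta .$$
Hence $|\delta'|\le C\delta$ and $|\Delta'|\le C\Delta$, with $C=C(n)$, and
$$\operatorname{Re}a_1'=-\delta,\qquad\operatorname{Im}a_1''=4\operatorname{Im}a_1+O(\delta),\qquad b''=b+O(\sqrt{\delta\Delta}).\tag{4.3}$$

The number $\Delta(s)$ is the value at $r\eta$ of
$$D(z)=-\operatorname{Re}\operatorname{tr}dG(z)-(n+1)\frac{\operatorname{Re}\langle G(z),z\rangle}{1-|z|^2}.$$
This is $-\frac12$ times the divergence of $G$ with respect to the invariant volume, so it transforms as a function under automorphisms. Every geodesic is an automorphic image of a diameter. Thus $|\Delta'|\le C\Delta$ yields
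$$0\le D(z)\le e^{C\rho(z,w)}D(w).\tag{4.4}$$

The invariant Jacobian
$$\mathcal J\psi(z)=|\det d\psi(z)|\left(\frac{1-|z|^2}{1-|\psi(z)|^2}\right)^{(n+1)/2}$$
obeys the chain rule and equals $1$ for automorphisms. Liouville's formula gives
$$\mathcal JF_t(z)=\exp\Big(-\int_0^tD(F_uz)\,du\Big).\tag{4.5}$$

Suppose that (1.1) holds. Then $a_1\to-\beta/2$, so $\delta\in L^1(0,\infty)$ by (4.3). Also $|a|=o(e^s)$. By (4.1), the real part of the bracket in (1.2) equals $\Delta-\delta+O(1-r)$, and $\Delta-\delta\ge0$. Thus:
$$\text{under (1.1), condition (1.2) is equivalent to }\Delta\in L^1(0,\infty).\tag{4.6}$$

**Lemma 8.** *Suppose that $\delta$ is integrable and $\Delta$ is bounded on $[0,\infty)$, and that $\liminf_{s\to\infty}e^{-s}|a(s)|=0$. Then there is a weight $\varepsilon$ such that*
$$|\operatorname{Im}a_1|+|\langle M\eta,\eta\rangle|+|b|^2+|p|^2+|c|^2\le C\varepsilon .$$
*Moreover, $a\to-\frac\beta2\eta$ for some real $\beta$.*

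*Proof.* For bounded $h$, every solution of $y''=\omega^2y+h$ has the form
$$y=C_+e^{\omega s}+C_-e^{-\omega s}-\frac1{2\omega}\int_0^\infty e^{-\omega|s-t|}h(t)\,dt .$$
Apply this to the last two equations in (4.3). The growth assumption forces $C_+=0$ in both. Put
$$\varepsilon(s)=e^{-s}+\int_0^\infty e^{-|s-t|}\delta(t)\,dt .$$
This is a weight, and $\delta\le C\varepsilon$ because $|\delta'|\le C\delta$.

The formula and its derivative bound $|\operatorname{Im}a_1|$ and $|\operatorname{Im}a_1'|$ by $C\varepsilon$. With the Cauchy–Schwarz inequality, they also bound $|b|^2$ and $|b'|^2$ by $C\varepsilon$. Now use $a'=M\eta$ and $|p+c|\le|(M+M^*)\eta|\le2\sqrt{\delta\Delta}$. Finally, $\operatorname{Re}a_1$ converges by (4.3). ∎

### 4.2. Necessity in (a)

Let $\eta$ be repelling, and let $z\in\mathcal S(\eta)$ lie in a FID $\Omega$. Take an admissible sequence $r_j=\tanh s_j$ for $F_1$.

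By (3.14), a subsequence of the maps $\psi_j=\gamma_{-s_j}F_{-j}:\Omega\to\mathbb B$ converges to a map $\psi:\Omega\to\mathbb B$. By (4.5),
$$\mathcal J\psi_j(z)=\exp\int_0^jD(F_{-t}z)\,dt .$$
Hence $\int_0^\infty D(F_{-t}z)\,dt<\infty$, and $d\psi(z)$ is invertible.

For $0\le t\le1$, the distance $\rho(F_{t-j}z,F_{-j}z)$ is at most the Kobayashi distance in $\Omega$ from $F_tz$ to $z$. So it is bounded. By (3.14) and (4.4), $\Delta$ is integrable and tends to $0$. Lemma 5 then shows that $Q\to0$ locally uniformly as $s\to\infty$.

We have $G_{s_j}\circ\psi_j=d\psi_j\cdot G$. Along the subsequence, the fields $G_{s_j}$ are therefore uniformly bounded on a fixed ball about $\psi(z)$. So are the polynomials $a-\langle x,a\rangle x+Mx$, and thus $a(s_j)$ is bounded along the subsequence.

Lemma 8 now gives $a\to-\frac\beta2\eta$. By (4.1), $G(r\eta)\to0$ and $g(r)/(r-1)\to\beta$. By (F3), $\beta=\log\lambda>0$. This is (1.1), and (4.6) gives (1.2).

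### 4.3. Sufficiency in (a)

Assume (1.1) and (1.2). By (F3), $\eta$ is repelling. By (4.6) and (4.4), $\Delta$ is integrable and tends to $0$, so Lemma 8 applies.

By (4.2), $\|(M^\perp)'\|\le C(\varepsilon+\Delta)$. Thus $M^\perp$ converges, and its limit $i\Theta$ is skew-Hermitian because $\Delta\to0$. Consequently $P(r)\to\frac\beta2I+i\Theta$, and
$$G_s\to K:=K_{\beta,\Theta}\quad\text{locally uniformly on }\mathbb B .$$

Take $z\in\mathcal S(\eta)$, and write $F_{-t}z$ for its unique preimage under $F_t$. Take an admissible sequence $r_j=\tanh s_j$. By (3.14), the points $x_j=\gamma_{-s_j}(F_{-j}z)$ stay in a compact set. The flows $\gamma_{-s_j}F_t\gamma_{s_j}$ converge to the flow of $K$. Hence $\rho(F_{t-j}z,r_j\eta)$ is bounded for $0\le t\le1$, and (4.4) gives $\int_0^\infty D(F_{-t}z)\,dt<\infty$.

The injective maps $\varphi_j=F_j\gamma_{s_j}$ send $x_j$ to $z$. By (4.5), $\inf_j\mathcal J\varphi_j(x_j)>0$. By Hurwitz's theorem, a subsequence converges to an injective map $\varphi:\mathbb B\to\mathbb B$. Passing to the limit in $d\varphi_j\cdot G_{s_j}=G\circ\varphi_j$ gives $d\varphi\cdot K=G\circ\varphi$. Since $K$ is complete, $\varphi(\mathbb B)$ is a FID. Let $\Omega$ be the petal containing it.

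If $y\in\mathcal S(\eta)$, then the points $\varphi_j^{-1}(y)$ stay in a compact set by (3.14), so $y\in\varphi(\mathbb B)$. If $y\in\Omega$, then $\rho(F_{-j}y,F_{-j}z)$ is bounded by the Kobayashi distance in $\Omega$ from $y$ to $z$, so $y\in\mathcal S(\eta)$. Thus
$$\Omega\subset\mathcal S(\eta)\subset\varphi(\mathbb B)\subset\Omega,$$
which proves (a).

### 4.4. Part (b)

If the semigroup converges to an interior point, move that point to $0$. The contractions $dF_t(0)=e^{t\,dG(0)}$ then tend to $0$. They have norm less than $1$ for $t>0$: otherwise some nonzero $|dF_t(0)v|^2$ would be constant on an interval, and hence for all $t$ by analyticity. So (F2) applies to $F_1$ in both cases.

Let $\Omega$ be a petal, and let $z\in\Omega$ be a point not fixed by $F_1$. Its backward orbit has bounded step, since $F_1$ is an automorphism of $\Omega$. By (F2), the orbit converges to a repelling point $\eta$. By (a), $\eta$ satisfies (1.1) and (1.2), and $\Omega=\mathcal S(\eta)$. Backward orbits are unique, so $\Omega$ determines $\eta$.

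This proves the bijection and the equivalence of 1 and 2. Part (a) shows that 1 implies 3. If $\varphi$ is as in 3, it intertwines the group generated by $K_{\alpha,\Theta}$ with $(F_t)$. Hence $\varphi(\mathbb B)$ is a FID, and 2 holds. ∎

## 5. Proof of Theorem 3

We keep the notation of §4.1. By (1.1), $\delta$ is integrable, and hence bounded. By (4.1), $M^\perp$ and $\Delta$ are bounded. So Lemma 8 applies, and the fields $G_s$, $s\ge0$, are locally uniformly bounded.

Let $s(t)$, $t\le0$, solve $\dot s=\operatorname{Re}a_1(s)$ with $s(0)$ large. Put $s_j=s(-j)$ and $\varepsilon_j=\varepsilon(s_j)$. The map $\Phi_j=\gamma_{-s_{j-1}}F_1\gamma_{s_j}$ is the evolution over $I_j=[-j,1-j]$ of the field
$$X_t(x)=G_{s(t)}(x)-\dot sH(x)=\tilde a-\langle x,\tilde a\rangle x+Mx+Q(x),\qquad\tilde a=i(\operatorname{Im}a_1)\eta+b .$$

Let $x(t)$ be the trajectory with $x(-j)=0$. Lemma 8 and Gronwall's inequality give $|x(t)|=O(\sqrt{\varepsilon_j})$ on $I_j$. The first component of the equation then gives $x_1(t)=O(\varepsilon_j)$. Since
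$$\Phi_j(0)_1=\frac{f(r_j)-r_{j-1}}{1-r_{j-1}f(r_j)},$$
the sequence $r_j=\tanh s_j$ is admissible for $F_1$. By §3 and Lemma 6, $k(\eta)=1+\mathfrak d(U)$, where the $U_j=d\Phi_j(0)^\perp$ are contractions.

Let $W_j$ be the evolution of $\dot v=M^\perp v$ over $I_j$. It is also a contraction. For $v,u\in\eta^\perp$, let $v(t)$ solve this equation with $v(-j)=v$. Let $u(t)$ solve $\dot u=-(M^\perp)^*u$ with $u(1-j)=u$. Then
$$2\int_{I_j}q(v(t))^2dt=|v|^2-|W_jv|^2,\qquad2\int_{I_j}q(u(t))^2dt=|u|^2-|W_j^*u|^2 .$$

We have $dX_t(x(t))=M+2B(x(t),\cdot)+O(\varepsilon_j)$. This is a perturbation of $0\oplus M^\perp$ of size $O(\sqrt{\varepsilon_j})$. Expand its evolution to first order in the perturbation. The off-diagonal blocks of $M$ do not contribute to the tangential block at this order, so
$$\langle(U_j-W_j)v,u\rangle=2\int_{I_j}\langle B(x(t),v(t)),u(t)\rangle\,dt+O(\varepsilon_j|v||u|).$$
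Put $n_j(v)^2=|v|^2-|W_jv|^2+\varepsilon_j|v|^2$, and define $n_j^*$ in the same way using $W_j^*$. Then (2.2) gives
$$|\langle(U_j-W_j)v,u\rangle|\le C\sqrt{\varepsilon_j}\,\big(n_j(v)|u|+|v|n_j^*(u)\big).\tag{5.1}$$
Since $n_j^*(W_jv)\le n_j(v)$, it follows that $|U_jv|^2=|W_jv|^2+O(\sqrt{\varepsilon_j}\,n_j(v)|v|)$. Hence
$$n_j(v)^2\le2(|v|^2-|U_jv|^2)+C\varepsilon_j|v|^2.\tag{5.2}$$

For unit vectors $v,u$, put $v_i=U_{i,l}v$ and $u_i=W_{j,i-1}^*u$. Then
$$\langle(U_{j,l}-W_{j,l})v,u\rangle=\sum_{j<i\le l}\langle(U_i-W_i)v_i,u_i\rangle .$$
By (5.2) and telescoping, $\sum n_i(v_i)^2$ and $\sum n_i^*(u_i)^2$ are uniformly bounded. So (5.1) gives
$$\|U_{j,l}-W_{j,l}\|\le C\Big(\sum_{i>j}\varepsilon_i\Big)^{1/2}.$$
By Lemma 6, $\mathfrak d(U)=\mathfrak d(W)$.

Finally, by (4.1), the substitution $V=\sqrt{1-r^2}\,v$ turns the equation of Theorem 3 into
$$\dot v=\frac{\operatorname{Re}a_1}{a_1}M^\perp v=(1+O(\varepsilon))M^\perp v .$$
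Its evolution over $I_j$ is $W_j+O(\varepsilon_j)$. Its coefficients are bounded, so a solution is bounded if it is bounded at integer times. By Lemma 6, the bounded solutions form a space of dimension $\mathfrak d(W)=k(\eta)-1$. ∎

## 6. Proof of Corollary 4

**(a)** Take an admissible sequence with $\operatorname{Re}f(r_j)=r_{j-1}$. The matrices $\hat A_j$ of §3.5 converge to $C_0=A_0/\sqrt\lambda$, which is a contraction by (3.3). By Lemma 6, every power of $C_0$ has at least $k(\eta)-1$ singular values equal to $1$. All but $m$ of these singular values tend to $0$ as the power grows. Thus $k(\eta)\le1+m$.

Suppose that $F$ is $\theta$-Hölder near $\eta$. Apply Cauchy's estimates on a polydisc about $r\eta$ with normal radius comparable to $1-r$ and tangential radii comparable to $\sqrt{1-r}$, first in the normal variable and then in the tangential ones. This gives $\|dA/dr\|\le C(1-r)^{\theta-3/2}$. For $\theta>1/2$, the limit $A_0$ exists and
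$$A(r)=A_0+O\big((1-r)^{\theta-1/2}\big).\tag{6.1}$$

So $(A(r_j)/\sqrt\lambda)_j$ is a summable perturbation of the constant sequence $C_0$. The latter has $\mathfrak d=m$, because the unimodular eigenvalues of a contraction are semisimple. By Lemma 6, the recursion $V_{j-1}=A(r_j)V_j$ has an $m$-dimensional space of solutions with $|V_j|=O(\lambda^{-j/2})$.

Julia's lemma gives
$$\frac{1-r_{j-1}}{1+r_{j-1}}\le\frac{|1-f(r_j)|^2}{1-|f(r_j)|^2}\le\lambda\,\frac{1-r_j}{1+r_j}.$$
Hence $\lambda^{-j}=O(1-r_j)$, and Theorem 2 yields $k(\eta)\ge1+m$.

**(b)** The estimate (6.1) holds for $P$ by the same argument. The trace condition is necessary by Theorem 1(a).

Conversely, $\operatorname{Re}a_1$ decreases to $-\beta/2$ by (4.3), so $\operatorname{Re}\,g(r)/(r-1)\le\beta$. Under the trace condition, the real part of the bracket in (1.2) is therefore at most $C(1-r)^{\theta-1/2}$. So (1.2) holds.

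**(c)** Fix $1\le k\le n$. Let $\Pi$ be the orthogonal projection onto an $(n-k)$-dimensional subspace of $\eta^\perp$, and let
$$\phi(\zeta)=\frac1{\log\frac3{1-\zeta}} .$$
This function is bounded and has positive real part on the disc. Define
$$G(z)=-H(z)-\phi(z_1)\Pi z,\qquad F(z)=\gamma_{-1}\big(e^{-\phi(z_1)\Pi}z\big).$$
Then $G$ is a generator by (F4), and $F$ is a self-map of $\mathbb B$. Since $|\Pi z|^2\le2|1-z_1|$ and $|d\phi/d\zeta|\le C/|1-\zeta|$, both have derivative $O((1-|z|)^{-1/2})$. By the Hardy–Littlewood lemma, both are $\frac12$-Hölder on $\mathbb B$.

For $G$ we have $g(r)=r^2-1$, $\beta=2$ and $P(r)=rI-\phi(r)\Pi\to I$. So the trace condition holds. But $\int_0^1\phi(r)\,dr/(1-r)=\infty$, so (1.2) fails when $k<n$.

For $F$ we have $A_0=\sqrt\lambda\,I$, so $m=n-1$. Taking $r_j=\tanh j$ gives $\hat A_j=e^{-\phi(r_j)\Pi}$, and $\sum\phi(r_j)=\infty$. By Theorem 2, $k(\eta)=k$. Thus every dimension from $1$ to $n$ occurs with the same $A_0$. ∎

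The semigroup generated by this $G$ is hyperbolic, and $\eta$ is the only point satisfying (1.1). For $k<n$ it has no FID at all, by Theorem 1(b). So condition (1.2) cannot be omitted in any dimension $n\ge2$.
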